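\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\pD}{\partial_D M}
\newcommand{\pN}{\partial_N M}
\newcommand{\hM}{\widehat M}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ch}{\mathrm{Ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Well-posedness of the Laplacian and bounded curvature]{Well-posedness of the Laplacian on manifolds with boundary and bounded curvature}
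\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold with smooth boundary whose curvature and second fundamental form are bounded with all their derivatives. We determine when the Laplacian, with Dirichlet or mixed boundary conditions, is invertible from $W^{k+2,p}(M)$ to $W^{k,p}(M)$. Ammann, Gro\ss e and Nistor (Math.\ Nachr.\ 2019) proved invertibility for $p=2$ when $M$ has, in addition, a positive injectivity radius, a uniform collar, and finite width. We remove the first two assumptions, so that $M$ may collapse and sheets of its boundary may come arbitrarily close. For the Dirichlet problem nothing replaces them. For mixed problems we need a condition only where two Neumann sheets approach each other, and an example shows that it cannot be omitted. For all $k\ge0$ and $1<p<\infty$, the Laplacian is then invertible if, and only if, a relative Cheeger constant is positive. Finite width is sufficient for this, and is equivalent to invertibility on functions with bounded derivatives. The main tool is an elliptic estimate of arbitrary order in a narrow region, uniform in the profile of the gap.
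\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Poisson problem on a manifold with boundary whose geometry may degenerate at infinity. Let $\Delta:=d^*d\ge0$ be the Laplacian on functions. Ammann, Gro\ss e and Nistor \cite{AGN} asked when $\Delta$ is invertible on the scale of Sobolev spaces, and gave a sufficient condition for manifolds of bounded geometry. We take up their \textbf{question} in the following form:
\begin{quotation}
``If only the curvature of $M$ and of its boundary is controlled, when is $\Delta\colon W^{k+2,p}_B(M)\to W^{k,p}(M)$ invertible?''
\end{quotation}

We first explain the notation. Let $(M,g)$ be a smooth Riemannian manifold of dimension $m=n+1\ge2$ with smooth boundary and inner unit normal $\nu$. It may have countably many components, each of which is a complete metric space. We fix a partition $\pa M=\pD\amalg\pN$ into open, possibly empty, subsets. The space $W^{k,p}(M)$ carries the norm $\sum_{j\le k}\|\nabla^ju\|_{L^p}$, and $C_b^\infty(M):=\bigcap_kW^{k,\infty}(M)$. The subscript $B$ denotes the subspace defined by the boundary conditions
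\begin{equation}\label{eq.bc}
u=0\ \text{ on }\pD,\qquad \pa_\nu u=0\ \text{ on }\pN .
\end{equation}
The bottom of the spectrum and the relative Cheeger constant are
\[
\lambda_0:=\inf_f\frac{\|df\|_{L^2}^2}{\|f\|_{L^2}^2},\qquad
\Ch:=\inf_f\frac{\|df\|_{L^1}}{\|f\|_{L^1}},
\]
where $f\ne0$ runs through the real Lipschitz functions with compact support in $M\setminus\pD$. By the coarea formula, $\Ch$ is the infimum of the ratio of perimeter to volume for compact domains in $M\setminus\pD$, the part of the perimeter in $\pN$ not being counted. We say that $(M,\pD)$ has \emph{finite width} if $\dist(\cdot,\pD)$ is bounded on $M$. Unlike in \cite{AGN}, this term does not include bounded geometry.

A tensor is \emph{totally bounded} if it is bounded together with each of its covariant derivatives. Bounded geometry \cite{AGN,Schick} consists of three conditions: (I) a positive lower bound for the injectivity radius away from $\pa M$, (N) a normal collar of uniform size, and
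\begin{enumerate}
\item[(B)] the curvature $R$ of $M$ and the second fundamental form $\II$ of $\pa M$ are totally bounded.
\end{enumerate}
The main theorem of \cite{AGN} assumes all three. It states that $\Delta$ is self-adjoint with domain $W^{2,2}_B(M)$, that $\Delta-\lambda\colon W_B^{k+2,2}(M)\to W^{k,2}(M)$ is an isomorphism for $\lambda<\lambda_0/(1+\lambda_0)$, and that finite width implies $\lambda_0>0$.

We shall drop (I) and (N). For $y\in\pa M$, the \emph{chord} at $y$ is the geodesic with initial velocity $\nu_y$, followed until it first returns to $\pa M$. Let $h(y)\in(0,\infty]$ be its length and, if $h(y)<\infty$, let $y^*$ be its end point. Under (B), the function $h$ is smooth where it is small (Proposition~\ref{prop.chords}). Our only other assumption concerns short chords with \emph{both} ends on the Neumann boundary:
\begin{enumerate}
\item[(C)] there are $\delta>0$ and constants $C_j$ such that $|(\nabla^{\pa M})^jh|\le C_jh$ for all $j\ge1$ on the set $\{y\in\pN\mid h(y)<\delta,\ y^*\in\pN\}$.
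\end{enumerate}
\emph{Condition {\rm(C)} is void for the Dirichlet problem.} It is also void if the lengths of the chords from $\pN$ to $\pN$ are bounded away from zero, and in particular under (N).

Our main theorem rests on the following estimate, which we state first.

\begin{theorem}[Regularity]\label{thm.reg}
Assume {\rm(B)} and {\rm(C)}. Let $k\in\NN_0$ and $1<p<\infty$. There is $C>0$, depending only on $m,k,p$ and the constants in {\rm(B)} and {\rm(C)}, such that every $u\in W^{k+2,p}_{\loc}(M)$ satisfying \eqref{eq.bc} obeys
\begin{equation}\label{eq.reg}
\|u\|_{W^{k+2,p}(M)}\le C\big(\|\Delta u\|_{W^{k,p}(M)}+\|u\|_{L^p(M)}\big)
\end{equation}
and, if $p>m$,
\begin{equation}\label{eq.sup}
\|u\|_{W^{k+1,\infty}(M)}\le C\big(\|\Delta u\|_{W^{k,\infty}(M)}+\|u\|_{L^\infty(M)}\big).
\end{equation}
\end{theorem}

Here ``loc'' refers to compact subsets of $M$, which may meet $\pa M$. The left-hand sides are not assumed to be finite. Our main result answers the question above. We write $p'=p/(p-1)$.

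\begin{theorem}[Well-posedness]\label{thm.main}
Assume {\rm(B)} and {\rm(C)}.
\begin{enumerate}[\rm(a)]
\item $\Delta$ is self-adjoint on $L^2(M)$ with domain $W_B^{2,2}(M)$. For $k\in\NN_0$, $1<p<\infty$ and $\Re\lambda<4\lambda_0/(pp')$, we have an isomorphism
\[
\Delta-\lambda\colon W_B^{k+2,p}(M)\to W^{k,p}(M).
\]
\item For each $k\in\NN_0$ and $1<p<\infty$,
\[
\Delta\colon W_B^{k+2,p}(M)\to W^{k,p}(M)\text{ is invertible}\iff\lambda_0>0\iff\Ch>0 .
\]
\item The following are equivalent, and they imply the conditions in {\rm(b)}:
\begin{enumerate}[\rm(i)]
\item $(M,\pD)$ has finite width;
\item $\Delta\colon C^\infty_{b,B}(M)\to C_b^\infty(M)$ is bijective;
\item $\Delta u=1$ has a bounded smooth solution satisfying \eqref{eq.bc}.
\end{enumerate}
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{AGN}. It also covers cusps, collapsed manifolds, and domains with arbitrarily narrow gaps (Example~\ref{ex.main}), in the unweighted Sobolev spaces of the given metric. The bound $4\lambda_0/(pp')$ is optimal, since it lies in the $L^p$-spectrum of hyperbolic space \cite{DST}. Condition (C) cannot be omitted: Example~\ref{ex.counter} is a plane domain of finite width satisfying (B) on which both self-adjointness and the Poincar\'e inequality fail.

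Let us compare this with earlier work. The results of \cite{AGN} have been extended to systems and to other boundary conditions \cite{AGN2,GN,Lyko}, and Amann has developed an $L^p$-theory in the same setting \cite{Amann}. These results keep (I) and (N). Singular domains are treated in \cite{AGN3} by a conformal change to bounded geometry, which leads to weighted spaces. When $\pa M=\emptyset$, the injectivity radius is known to be dispensable in the second order estimate, by work of Cao, Cheng and Thalmaier \cite{CCT} and of Han and Wang \cite{HW}; see \cite{IRV,MMPV} for estimates of higher order. When $\pN=\emptyset$, the fact that finite width implies $\lambda_0>0$ is due to Sakurai \cite{Sakurai}, under weaker curvature bounds than ours.

The main novelty of Theorem~\ref{thm.reg} is thus at the boundary, where the loss of (N) produces narrow regions. The closest results known to us on such regions are those of Dauge \cite{Dauge} on cuspidal points, of Li, Li, Bao and Yin \cite{LLBY} on homogeneous systems between nearly touching surfaces, and of Hu and Huang \cite{HH} on uniform $C^{2,\gamma}$-estimates in thin plane crescents. We need an estimate with a right-hand side that gains two derivatives at every order, however the gap closes. It is proved in Proposition~\ref{prop.local}.

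Several of our tools come from elsewhere. Pulling the metric back to tangent spaces is standard in collapsing theory \cite{CFG}. Attaching an exterior collar follows \cite{AGN,Wong}. The principle that a thin manifold has at most two boundary sheets near a point goes back to Alexander and Bishop \cite{AB}; see also \cite{YZ}. The last equivalence in (b) is a version of the inequalities of Cheeger and Buser \cite{Buser,Cheeger}, and we obtain it from \eqref{eq.sup} by the method of Ledoux \cite{Ledoux}. For Dirichlet conditions, bounds on the solution of $\Delta u=1$ in terms of a capacitary width can be found in \cite{ABM}.

Section~\ref{sec.geo} describes the geometry of short chords and constructs the charts that replace uniform Fermi coordinates. Section~\ref{sec.reg} proves Theorem~\ref{thm.reg}, first in a chart and then globally. Section~\ref{sec.inv} contains the proof of Theorem~\ref{thm.main} and the counterexample.

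\section{Manifolds with boundary and bounded curvature}\label{sec.geo}

\emph{In this section we assume {\rm(B)}. Condition {\rm(C)} is assumed from Subsection~\ref{ssec.charts} on.} The boundary $\pa M$ is complete, being closed in $M$, and it has totally bounded curvature by the Gauss equation.

\subsection{Examples and an extension across the boundary}

\begin{example}\label{ex.main}
The following manifolds satisfy (B) and (C), but in general do not have bounded geometry.
\begin{enumerate}[(i)]
\item The region $\{f_1(x)\le t\le f_2(x)\}\subset M_0\times\RR$, with at least one of the two graphs in $\pD$. Here $M_0$ is complete, without boundary, and has totally bounded curvature, and $f_1<f_2$ have totally bounded differentials. The width is finite if $f_2-f_1$ is bounded. In \cite{AGN} one also needs $\inf(f_2-f_1)>0$ and a positive injectivity radius of $M_0$.
\item The complement in $\RR^m$ of any family of open unit balls with disjoint closures, with $\pN=\emptyset$.
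\item An ideal hyperbolic polygon, with any partition of its sides. In a cusp we have $\tanh h=e^{-s}$ for a suitable arc length parameter $s$, which gives (C).
\end{enumerate}
\end{example}

\begin{lemma}\label{lem.extend}
The metric $g$ extends to a complete metric with totally bounded curvature on $\hM:=M\cup(\pa M\times(-\infty,0])$ that has the form $g_t+dt^2$ on the added cylinder.
\end{lemma}

\begin{proof}
Near each boundary point we have $g=g_t+dt^2$ in a normal collar, whose size is irrelevant here. By the Jacobi equation, $\gamma_j:=\pa_t^jg_t|_{t=0}$ is a universal polynomial in $\II$, $\nu$ and the covariant derivatives of $R$. It is therefore a totally bounded tensor on $\pa M$. Let $\chi\in C_c^\infty(-1,1)$ be equal to $1$ near $0$. As in Borel's lemma, set
\[
g_t:=\gamma_0+\sum_{j\ge1}\chi(t/\tau_j)\,\frac{t^j}{j!}\,\gamma_j,\qquad t\le0,
\]
with $\tau_j>0$ so small that the $j$th term has $C^{j-1}$-norm at most $2^{-j-1}$ for the product metric. Then $\frac12\gamma_0\le g_t\le\frac32\gamma_0$, all derivatives of $g_t$ are bounded, and the glued metric is smooth. The obvious retraction $\hM\to M$ and the function $t$, extended by zero to $M$, are Lipschitz. Hence bounded subsets of a component of $\hM$ are relatively compact.
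\end{proof}

We define $\exp^\perp\colon\pa M\times\RR\to\hM$ by $\exp^\perp(y,t):=\exp_y(t\nu_y)$. For $t\le0$ it is the identity of the added cylinder. In particular, \emph{$\exp^\perp$ is injective on $\pa M\times(-\infty,0]$.}

The next lemma is well known (compare \cite{Schick}). We recall its proof to show that no injectivity radius is involved.

\begin{lemma}\label{lem.jacobi}
The differential of $\exp^\perp$ is totally bounded on the Riemannian product $\pa M\times[-1,1]$. The differentials of the exponential maps of $\hM$ and of $\pa M$ are totally bounded on the unit balls of the tangent spaces, uniformly in the base point.
\end{lemma}

\begin{proof}
Let $\Phi(y,t)=\exp^\perp(y,t)$, or $\Phi(v,t)=\exp_z(tv)$. Let $J_j$ be the $j$th covariant derivative of $\Phi$ in the first variable. Then $J_1$ solves the Jacobi equation in $t$. Differentiating that equation shows that $\nabla_t^2J_j+R(J_j,\dot\Phi)\dot\Phi$ is a universal polynomial in $\dot\Phi$, the derivatives of the curvature, and $J_i,\nabla_tJ_i$ for $i<j$. The initial values are bounded by (B). Gronwall's lemma and induction bound $J_j$ and $\nabla_tJ_j$, and the same equations then bound the higher $t$-derivatives.
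\end{proof}

By the Gauss lemma, $(\exp^\perp)^*g=g_t+dt^2$. Lemma~\ref{lem.jacobi} gives $r_0\in(0,1)$ such that $\frac12g_0\le g_t\le2g_0$ for $|t|<r_0$. With this metric on $Y:=\pa M\times(-r_0,r_0)$, the map $\exp^\perp\colon Y\to\hM$ is a local isometry, and the Hessian of the function $t$ on $Y$ is bounded by a constant $K$.

\subsection{Short chords}

Two short normal geodesics can meet only if they arrive from almost opposite directions.

\begin{lemma}\label{lem.opposite}
Let $\epsilon>0$ with $\epsilon+\sqrt\epsilon<r_0$. Let $q_1\ne q_2$ in $\pa M\times[0,\epsilon]$ have the same image under $\exp^\perp$, and put $\xi_i:=d_{q_i}\exp^\perp(\pa_t)$. Then $|\xi_1+\xi_2|\le(2+K)\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $b:=\frac12|\xi_1+\xi_2|>(1+K/2)\sqrt\epsilon$. The unit vector $w:=-(\xi_1+\xi_2)/(2b)$ satisfies $\langle w,\xi_i\rangle=-b$. Let $c_i$ be the geodesic of $Y$ starting at $q_i$ whose initial velocity is mapped to $w$. It is defined on $[0,\sqrt\epsilon]$ because $\pa M$ is complete. Both $c_i$ are lifts of the same geodesic of $\hM$, and
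\[
t\big(c_i(\sqrt\epsilon)\big)\le\epsilon-b\sqrt\epsilon+K\epsilon/2<0 .
\]
Since $\exp^\perp$ is injective where $t\le0$, the two lifts have the same end point. Lifts under a local diffeomorphism that agree at one point agree everywhere. So $q_1=q_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop.chords}
There is $\epsilon_0\in(0,r_0)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\exp^\perp$ is at most two-to-one on $\pa M\times[0,\epsilon_0]$.
\item For $0\le t\le\epsilon_0$, we have $\exp^\perp(y,t)\in M$ if, and only if, $t\le h(y)$.
\item The set $\{h<\epsilon_0\}$ is open. On it, $h$ is smooth and totally bounded, and $|dh|\le C\sqrt h$.
\item $\min(h,\epsilon_0)$ is $\frac13$-Lipschitz on $\pa M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\epsilon_0$ as in Lemma~\ref{lem.opposite} with $(2+K)\sqrt{\epsilon_0}\le\frac12$. Three preimages of a point would give
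\[
2=|(\xi_1+\xi_2)+(\xi_1+\xi_3)-(\xi_2+\xi_3)|\le\tfrac32 ,
\]
which proves (i).

Suppose that $\exp^\perp(y,t)=z\in\pa M$ with $0<t\le\epsilon_0$, and let $\xi$ be the velocity of the geodesic there. Lemma~\ref{lem.opposite}, applied to $(y,t)$ and $(z,0)$, gives
\begin{equation}\label{eq.angle}
|\xi+\nu_z|\le(2+K)\sqrt t\le\tfrac12 .
\end{equation}
So at every such time the geodesic crosses $\pa M$ transversally from the inside to the outside. This can happen at most once in $(0,\epsilon_0]$, which proves (ii).

By the implicit function theorem, $\{h<\epsilon_0\}$ is open and $h$ is smooth on it. Differentiating the relation $y^*=\exp^\perp(y,h(y))\in\pa M$ along $X\in T_y\pa M$, we find
\begin{equation}\label{eq.dh}
dh(X)=-\frac{\langle d_{(y,h(y))}\exp^\perp(X),\nu_{y^*}\rangle}{\langle\xi,\nu_{y^*}\rangle}.
\end{equation}
By \eqref{eq.angle} the denominator is at most $-\frac12$. As $d\exp^\perp(X)\perp\xi$, we may replace $\nu_{y^*}$ by $\nu_{y^*}+\xi$ in the numerator, so $|dh|\le C\sqrt h$. If the derivatives of $h$ of order at most $j$ are bounded, then so are those of $y\mapsto y^*$ and of $\nu_{y^*}$, by Lemma~\ref{lem.jacobi} and (B). Equation \eqref{eq.dh} then bounds the derivatives of $h$ of order $j+1$. This proves (iii).

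Decrease $\epsilon_0$ so that $C\sqrt{\epsilon_0}\le\frac13$. For (iv) it remains to see that $\min(h,\epsilon_0)$ is continuous. Let $y_i\to y$ and $h(y_i)\to t<\epsilon_0$. Then $t>0$, since $\pa M$ has a collar near $y$, and $\exp^\perp(y,t)\in\pa M$. Hence $h(y)=t$. Together with (iii), this gives continuity.
\end{proof}

\subsection{Charts}\label{ssec.charts}

Our charts are local diffeomorphisms, but they need not be injective. We may assume that $\epsilon_0\le\delta$, with $\delta$ as in (C). Let $B_r\subset\RR^n$ be the open ball of radius $r$ about $0$. We identify tangent spaces with Euclidean spaces by orthonormal bases.

\begin{definition}\label{def.charts}
Let $0<5\rho<\epsilon_0$. A \emph{chart of scale $\rho$} is a map $\kappa\colon Q_3\to M$, with nested domains $Q_r$, $r\le3$, of one of the following three kinds.
\begin{enumerate}[(i)]
\item For $z\in M$ with $\dist(z,\pa M)\ge3\rho$, the \emph{interior chart} at $z$ is $\kappa(v):=\exp_z(\rho v)$, and $Q_r$ is the ball of radius $r$ in $\RR^m$.
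\item For $y\in\pa M$ with $h(y)\ge4\rho$, the \emph{thick chart} at $y$ is
\[
\kappa(x,t):=\exp^\perp\big(\exp_y^{\pa M}(\rho x),\rho t\big),\qquad Q_r:=B_r\times[0,r).
\]
\item For $y\in\pa M$ with $h(y)<4\rho$, the \emph{thin chart} at $y$ is given by the same formula on
\[
Q_r:=\{(x,t)\mid x\in B_r,\ 0\le t\le H(x)\},\quad H(x):=\rho^{-1}h\big(\exp_y^{\pa M}(\rho x)\big).
\]
\end{enumerate}
A chart is \emph{admissible} unless it is thin with $y\in\pD$ and $y^*\in\pN$.
\end{definition}

By Proposition~\ref{prop.chords}, all these maps take values in $M$, and $0<H<5$ on $B_3$. Each of the \emph{faces} $\{t=0\}$ and $\{t=H\}$ is connected, so it is mapped either to $\pD$ or to $\pN$. In an admissible thin chart, either the upper face is Dirichlet or both faces are Neumann.

By Lemma~\ref{lem.jacobi}, the metric $\rho^{-2}\kappa^*g$ tends to the Euclidean metric in every $C^j$-norm as $\rho\to0$, uniformly over all charts. In thick and thin charts it has the form $g_{ij}(x,t)dx^idx^j+dt^2$. For $|\alpha|\ge1$, Proposition~\ref{prop.chords}(iii) and (C) give
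\begin{equation}\label{eq.H}
|\pa^\alpha H|\le C_\alpha\sqrt\rho,\qquad\text{and}\qquad|\pa^\alpha H|\le C_\alpha\rho H\ \text{ if both faces are Neumann}.
\end{equation}

The admissible charts suffice, because a gap between $\pD$ and $\pN$ can be viewed from its Neumann side. To make this precise, put
\begin{align*}
Z_\rho&:=\pa M\setminus\{z\in\pD\mid h(z)<5\rho,\ z^*\in\pN\},\\
M_\rho&:=\{\exp^\perp(z,t)\mid z\in Z_\rho,\ 0\le t<\rho,\ t\le h(z)\},\\
M'_\rho&:=\{x\in M\mid\dist(x,\pa M)\ge\rho\}.
\end{align*}

\begin{lemma}\label{lem.cover}
\begin{enumerate}[\rm(i)]
\item If the chart of scale $\rho$ at $y\in\pa M$ is not admissible, then the ball of radius $\rho$ about $y$ in $\pa M$ is disjoint from $Z_\rho$.
\item If $25\rho<\epsilon_0$, then $M=M'_\rho\cup M_\rho\cup M_{5\rho}$. In particular, each point of $M$ lies in $\kappa(Q_1)$ for an admissible chart of scale $\rho/4$, $\rho$ or $5\rho$.
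\end{enumerate}
\end{lemma}

\begin{proof}
On the ball in (i) we have $h<5\rho$, and $z\mapsto z^*$ is continuous. The ball is connected, so $z\in\pD$ and $z^*\in\pN$ on it.

For (ii), let $\Gamma$ be $\pa M$ or $\pN$, and let $x\in M$ satisfy $\dist(x,\Gamma)<r\le\epsilon_0$. A shortest curve from $\Gamma$ to $x$ in $\hM$ is a normal geodesic, so $x=\exp^\perp(z,t)$ with $z\in\Gamma$ and $|t|<r$. As $x\in M$, we have $0\le t\le h(z)$ by Proposition~\ref{prop.chords}(ii).

If $x\notin M'_\rho$, apply this with $\Gamma=\pa M$ and $r=\rho$. Either $z\in Z_\rho$, and then $x\in M_\rho$, or $x$ lies on a chord of length less than $5\rho$ ending on $\pN$. In the second case apply it again with $\Gamma=\pN\subset Z_{5\rho}$ and $r=5\rho$. This gives $x\in M_{5\rho}$.
\end{proof}

\section{The regularity estimate}\label{sec.reg}

\emph{In this section we assume {\rm(B)} and {\rm(C)}, and we fix $k\in\NN_0$ and $1<p<\infty$.} It suffices to consider real functions.

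\subsection{Idea of the proof}

Rescaling a piece of a thin chart to unit thickness gives estimates with negative powers of $H$. For the gradient of a solution of an equation in divergence form, these powers can be absorbed (Lemma~\ref{lem.graph}). We apply that estimate to the horizontal derivatives $w=\pa_x^\alpha u$. These do not vanish on the upper face, and if both faces are Dirichlet, correcting their boundary values costs a term $w(x,H(x))/H(x)$. The key step is to write the boundary condition as
\begin{equation}\label{eq.mean}
\int_0^1(\pa_tu)(x,sH(x))\,ds=0 .
\end{equation}
This identity can be differentiated any number of times without dividing by $H$, and it controls exactly that term. Finally, we average the local estimates over all charts, which replaces the uniform partitions of unity used in bounded geometry.

\subsection{First order estimates in narrow regions}

In this subsection and the next, $\nabla$ denotes the Euclidean gradient. We consider regions between two faces $t=0$ and $t=H(x)$, some of which are declared to be Dirichlet. A \emph{test function} is smooth, has compact support in $x$, and vanishes near the Dirichlet faces. We study functions $w\in W^{1,p}$ that vanish on the Dirichlet faces and satisfy
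\begin{equation}\label{eq.weak}
\int A\nabla w\cdot\nabla\phi\,dx\,dt=\int(F\cdot\nabla\phi+f\phi)\,dx\,dt
\end{equation}
for all test functions $\phi$, where $A$ is a bounded measurable matrix. By density, \eqref{eq.weak} then also holds if $\phi$ merely vanishes on the Dirichlet faces.

\begin{lemma}\label{lem.slab}
There are $\eta_0,C>0$, depending only on $m$ and $p$, with the following property. Let $S_r:=B_r\times[0,\epsilon]$, with $\epsilon>0$ arbitrary. If $w$ is as above on $S_s$ and $|A-I|\le\eta_0$, then for $r<s$
\[
\|\nabla w\|_{L^p(S_r)}\le C\big(\|F\|_{L^p(S_s)}+(s-r)\|f\|_{L^p(S_s)}+(s-r)^{-1}\|w\|_{L^p(S_s)}\big).
\]
\end{lemma}

\begin{proof}
Let $D\subset\RR^m$ be a ball of radius $\ell$. If $w\in W^{1,p}(2D)$ satisfies \eqref{eq.weak} for $\phi\in C_c^\infty(2D)$, then
\begin{equation}\label{eq.CZ}
\|\nabla w\|_{L^p(D)}\le C\big(\|F\|_{L^p(2D)}+\ell\|f\|_{L^p(2D)}+\ell^{-1}\|w\|_{L^p(2D)}\big).
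\end{equation}
For $A=I$ this is the interior Calder\'on--Zygmund estimate. The general case follows by perturbation, as in \cite{Meyers}. Indeed, take $\ell=1$, move $(A-I)\nabla w$ into $F$, and cover by small balls. For $N(r):=\|\nabla w\|_{L^p(rD)}$ and $1\le r<r'\le2$, this gives $N(r)\le C\eta_0N(r')+C(r'-r)^{-1}E$, where $E$ is the bracket in \eqref{eq.CZ}. If $C\eta_0\le\frac14$, iteration along $r_i=2-2^{-i}$ yields \eqref{eq.CZ}.

Now extend $w$ to $B_s\times\RR$ by repeated reflection, oddly across Dirichlet faces and evenly across the others. Reflect $A$, $F$ and $f$ accordingly. Then \eqref{eq.weak} holds on $B_s\times\RR$, we still have $|A-I|\le\eta_0$, and $|w|,|\nabla w|,|F|,|f|$ are $2\epsilon$-periodic in $t$. Take $\ell=(s-r)/3$ and integrate the $p$th power of \eqref{eq.CZ} over all centers in $B_{r+\ell}\times[0,2\epsilon]$. Fubini's theorem gives the result.
\end{proof}

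\begin{lemma}\label{lem.graph}
There are $\eta_1,C>0$, depending only on $m$ and $p$, with the following property. Let $H\colon\RR^n\to(0,\infty)$ be smooth with $|\nabla H|\le\eta_1$, and let the upper face of $\Omega:=\{0\le t\le H(x)\}$ be Dirichlet. Let $w$ be as above on $\Omega$, with compact support, $f=0$ and $|A-I|\le\eta_1$. Then, for $a\in\{0,1\}$,
\[
\int_\Omega|\nabla w|^pH^{-a}\,dx\,dt\le C\int_\Omega|F|^pH^{-a}\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $L\ge1$, and suppose that $L\eta_1$ is small. For $z\in\RR^n$ put $\Omega(z,r):=\Omega\cap\{|x-z|<rH(z)\}$. The map $(x,t)\mapsto(x,tH(z)/H(x))$ sends $\Omega(z,2L)$ to a flat slab, and its differential is within $CL\eta_1$ of the identity. So Lemma~\ref{lem.slab} applies with $s-r=LH(z)$. Since $w$ vanishes on the upper face, we have $\|w\|_{L^p}\le H(x)\|\pa_tw\|_{L^p}$ on each vertical segment. Hence
\begin{equation}\label{eq.cell}
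\int_{\Omega(z,L)}|\nabla w|^p\le C\int_{\Omega(z,2L)}\big(|F|^p+L^{-p}|\nabla w|^p\big),
\end{equation}
with $C$ independent of $L$.

Fix $x$ and $r\in\{L,2L\}$. The set of $z$ with $|x-z|<rH(z)$ lies between the balls of radii $LH(x)/2$ and $4LH(x)$ about $x$, and $\frac12\le H(z)/H(x)\le2$ on it. The integral of $L^{-n}H(z)^{-n-a}$ over this set is therefore comparable to $H(x)^{-a}$, with constants depending only on $n$. Multiplying \eqref{eq.cell} by $L^{-n}H(z)^{-n-a}$ and integrating in $z$, we obtain
\[
\int_\Omega|\nabla w|^pH^{-a}\le C'\int_\Omega\big(|F|^p+L^{-p}|\nabla w|^p\big)H^{-a}.
\]
Choose first $L$ with $C'L^{-p}\le\frac12$, and then $\eta_1$.
\end{proof}

\subsection{The estimate in a chart}

In a chart we write $u$ for $u\circ\kappa$, and $\Delta$ for the Laplacian of $\rho^{-2}\kappa^*g$. Fix $a\in\{0,1\}$. We let $\|u\|_{j,r}$ be the Euclidean $W^{j,p}$-norm on $Q_r$, taken with respect to $H^{-a}dx\,dt$ in a thin chart and to Lebesgue measure otherwise.

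\begin{proposition}\label{prop.local}
There are $\rho_0,C>0$ such that the following holds in every admissible chart of scale $\rho\le\rho_0$. If $u\in W_{\loc}^{k+2,p}(M)$ satisfies \eqref{eq.bc} on $\pa M\cap\kappa(Q_3)$, then
\begin{equation}\label{eq.local}
\|u\|_{k+2,1}\le C\big(\|\Delta u\|_{k,2}+\|u\|_{0,2}\big)
\end{equation}
and, if $p>m$,
\begin{equation}\label{eq.localsup}
\|u\|_{W^{k+1,\infty}(Q_1)}\le C\big(\|\Delta u\|_{W^{k,\infty}(Q_2)}+\|u\|_{L^\infty(Q_2)}\big).
\end{equation}
\end{proposition}

\begin{proof}
For interior and thick charts, \eqref{eq.local} is the classical estimate on a fixed domain, with $u=0$ or $\pa_tu=0$ on the flat face \cite[\S15]{ADN}. For thin charts it suffices to prove, for $1\le r<r'\le2$ and $0\le j\le k$, that
\begin{align}
\|u\|_{1,r}&\le C_{r,r'}\big(\|\Delta u\|_{0,r'}+\|u\|_{0,r'}\big),\label{eq.first}\\
\|u\|_{j+2,r}&\le C_{r,r'}\big(\|\Delta u\|_{j,r'}+\|u\|_{j+1,r'}\big).\label{eq.step}
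\end{align}
Let $\eta\in(0,1)$ be small, depending only on $m,k,p$. Choose $\rho_0$ so that the metric is within $\eta$ of the Euclidean one in $C^{k+1}$, and so that the factors $C_\alpha\sqrt\rho$ and $C_\alpha\rho$ in \eqref{eq.H} are at most $\eta$ for $|\alpha|\le k+2$. The constants below do not depend on $\eta$.

\smallskip
\emph{Case 1: the upper face is Dirichlet.}
Let $\chi=\chi(x)\in C_c^\infty(B_{r'})$ be equal to $1$ on $B_r$, and put $v:=\chi u$. A Neumann condition on the lower face reads $\pa_tu=0$, so $v$ satisfies the same boundary conditions as $u$. To apply Lemma~\ref{lem.graph}, we extend $H|_{B_2}$ to $\RR^n$ by composing $H$ with a smooth $1$-Lipschitz map $\RR^n\to B_3$ that is the identity on $B_2$. We abbreviate $\|\cdot\|_j:=\|\cdot\|_{j,2}$.

For a test function $\phi$, Green's formula gives
\[
\int\langle dv,d\phi\rangle\dvol=\int\big((\chi\Delta u-u\Delta\chi)\phi+2u\langle d\chi,d\phi\rangle\big)\dvol .
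\]
There are no boundary terms because $\pa_t\chi=0$. This is an equation of the form \eqref{eq.weak} with $|A-I|\le C\eta$. Since $\phi$ vanishes on the upper face, we have $\int f\phi=-\int f_1\pa_t\phi$, where $f_1(x,t):=\int_0^tf(x,\tau)\,d\tau$ satisfies $\|f_1\|_0\le5\|f\|_0$. So Lemma~\ref{lem.graph} gives \eqref{eq.first}.

We turn to \eqref{eq.step}. Let $\Delta_0:=\sum_i\pa_i^2+\pa_t^2$. Let $\pa_x^\alpha=\pa_i\pa_x^\beta$ be a horizontal derivative of order $j+1$, and put $w:=\pa_x^\alpha v$. The function $\pa_x^\beta v$ satisfies the boundary condition on the lower face. Two integrations by parts thus give
\begin{equation}\label{eq.w}
\int\nabla w\cdot\nabla\phi=\int(\pa_x^\beta\Delta_0v)\,\pa_i\phi
\end{equation}
for all test functions $\phi$.

By the chain rule, for $0\le s\le1$ and any function $\psi$,
\begin{equation}\label{eq.chain}
\pa_x^\alpha\big[\psi(x,sH(x))\big]=(\pa_x^\alpha\psi+P_s\psi)(x,sH(x)).
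\end{equation}
Here $P_s$ is a differential operator of order at most $j+1$. Its coefficients are polynomials \emph{without constant term} in the functions $s\,\pa^\gamma H$, $1\le|\gamma|\le j+1$, so their $C^1$-norms are at most $C\eta$. Put $G:=-P_1v$ and $\Theta:=\sum_{|\gamma|\le j+2}|\pa_{x,t}^\gamma v|$. Since $v(x,H(x))=0$, we have
\begin{equation}\label{eq.G}
w=G\ \text{ on the upper face},\qquad|\nabla G|\le C\eta\,\Theta .
\end{equation}
We claim that there is $\widetilde G$, supported over the support of $\chi$, such that
\begin{equation}\label{eq.Gtilde}
w-\widetilde G=0\ \text{ on all Dirichlet faces},\qquad\|\nabla\widetilde G\|_0\le C\eta\|v\|_{j+2}.
\end{equation}
If the lower face is Neumann, we take $\widetilde G:=G$. If it is Dirichlet, then $w$ vanishes on it, and we take $\widetilde G:=tG/H$. Then $|\nabla\widetilde G|\le|\nabla G|+2|G|/H$, so we have to bound $G/H$. As $v$ vanishes on both faces, it satisfies \eqref{eq.mean}. Applying $\pa_x^\alpha$ to that identity and using \eqref{eq.chain}, we get for almost every $x$
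\[
\frac{G(x,H)}{H}=\frac{w(x,H)}{H}=\int_0^1(\pa_x^\alpha\pa_tv)(x,sH)\,ds=-\int_0^1(P_s\pa_tv)(x,sH)\,ds .
\]
Also $|G(x,t)-G(x,H)|\le H\int_0^1|\pa_tG|(x,sH)\,ds$. With \eqref{eq.G}, this shows that
\[
\frac{|G(x,t)|}{H(x)}\le C\eta\int_0^1\Theta(x,sH(x))\,ds .
\]
Averaging over vertical segments does not increase the norm in $L^p(H^{-a}dx\,dt)$. This proves \eqref{eq.Gtilde}.

By \eqref{eq.w} and \eqref{eq.Gtilde}, Lemma~\ref{lem.graph} applies to $w-\widetilde G$ and yields
\[
\|\nabla\pa_x^\alpha v\|_0\le C\|\Delta_0v\|_j+C\eta\|v\|_{j+2}.
\]
This bounds the derivatives of $v$ of order $j+2$ that contain $\pa_t$ at most once. The others obey the same bound, by the identity $\pa_t^2v=\Delta_0v-\sum_i\pa_i^2v$ and induction on the number of $t$-derivatives. Moreover, $\|\Delta_0v+\Delta v\|_j\le C\eta\|v\|_{j+2}$. The norm $\|v\|_{j+2}$ is finite, so for small $\eta$ we conclude that
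\[
\|v\|_{j+2}\le C\big(\|\Delta v\|_j+\|v\|_{j+1}\big).
\]
This gives \eqref{eq.step}, because $[\Delta,\chi]$ has order one.

\smallskip
\emph{Case 2: both faces are Neumann.}
By \eqref{eq.H}, the function $H/H(0)$ is within $C\eta$ of $1$ in $C^{k+2}$. So the weight is comparable to a constant, and we may take $a=0$. The map
\begin{equation}\label{eq.Psi}
\Psi(x,t):=(x,\,tH(x)/H(0))
\end{equation}
sends $S_r=B_r\times[0,H(0)]$ onto $Q_r$ and is within $C\eta$ of the identity in $C^{k+2}$. In these coordinates, $u$ satisfies \eqref{eq.weak} with no Dirichlet face, $F=0$, $A=\sqrt{\det g}\,g^{-1}$ and $f=\sqrt{\det g}\,\Delta u$. Here $\|A-I\|_{C^{k+1}}\le C\eta$, so Lemma~\ref{lem.slab} gives \eqref{eq.first}.

Now replace $\phi$ by $\pa_x^\alpha\phi$, with $\pa_x^\alpha=\pa_i\pa_x^\beta$ as before. We see that $\pa_x^\alpha u$ satisfies \eqref{eq.weak} without the last term and with $F=-[\pa_x^\alpha,A]\nabla u-(\pa_x^\beta f)e_i$. Lemma~\ref{lem.slab} bounds $\nabla\pa_x^\alpha u$ by the right-hand side of \eqref{eq.step}. The remaining derivatives are bounded inductively, by solving $-\dv(A\nabla u)=f$ for $\pa_t^2u$. This completes the proof of \eqref{eq.local}.

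\smallskip
Finally, let $p>m$ and $a=1$. Then the measure of $Q_2$ is bounded independently of the chart. We also have $\sup_{Q_1}|\psi|\le C\|\psi\|_{1,1}$ for every $\psi$. In a thin chart this is Morrey's inequality for $\psi(x,sH(x))$ on the fixed cylinder $B_1\times[0,1]$. Hence \eqref{eq.local} implies \eqref{eq.localsup}.
\end{proof}

\subsection{The global estimate}

Let $X$ be a complete manifold without boundary. Its geodesic flow preserves the Liouville measure on $TX$ and the length of vectors. Therefore, for measurable $\varphi\ge0$,
\begin{equation}\label{eq.liouville}
\int_X\int_{\{v\in T_yX,\ |v|<r\}}\varphi(\exp_yv)\,dv\,\dvol(y)=\omega\,r^{\dim X}\int_X\varphi\,\dvol,
\end{equation}
where $\omega$ is the volume of the Euclidean unit ball.

\begin{proof}[Proof of Theorem~\ref{thm.reg}]
Fix $\rho$ with $5\rho\le\rho_0$ and $25\rho<\epsilon_0$. From now on, constants may depend on $\rho$. In charts of scale $\rho/4$, $\rho$ or $5\rho$, the covariant derivatives of $u$ up to a given order are uniformly comparable to its partial derivatives up to that order. So \eqref{eq.sup} follows from \eqref{eq.localsup} and Lemma~\ref{lem.cover}(ii).

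For \eqref{eq.reg} we use \eqref{eq.local} with $a=0$. Put
\[
U:=\sum_{j\le k+2}|\nabla^ju|^p,\qquad V:=|u|^p+\sum_{j\le k}|\nabla^j\Delta u|^p,
\]
and extend both by zero to $\hM$. For every $z\in\hM$ we have
\[
\int_{|v|<\rho/4}(1_{M'_\rho}U)(\exp_zv)\,dv\le C\int_{|v|<\rho/2}V(\exp_zv)\,dv .
\]
Indeed, the left-hand side vanishes unless $z$ is the center of an interior chart of scale $\rho/4$. By \eqref{eq.liouville} for $X=\hM$, we get $\int_{M'_\rho}U\le C\int_MV$.

Next let $r\in\{\rho,5\rho\}$, and define on $\pa M$
\[
U_r(z):=\int_0^rU(\exp^\perp(z,t))\,dt,\qquad V_r(z):=\int_0^{5r}V(\exp^\perp(z,t))\,dt .
\]
By Proposition~\ref{prop.chords}(ii), only $t\le h(z)$ contributes. For every $y\in\pa M$,
\[
\int_{|v|<r}(1_{Z_r}U_r)(\exp_y^{\pa M}v)\,dv\le C\int_{|v|<2r}V_r(\exp_y^{\pa M}v)\,dv .
\]
If the chart of scale $r$ at $y$ is admissible, this follows from \eqref{eq.local}. Otherwise the left-hand side vanishes, by Lemma~\ref{lem.cover}(i). Now apply \eqref{eq.liouville} with $X=\pa M$. On $\pa M\times[0,\epsilon_0]$ the map $\exp^\perp$ is at most two-to-one, and its Jacobian is bounded above and below. Hence
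\[
\int_{M_r}U\le C\int_{Z_r}U_r\le C\int_{\pa M}V_r\le C\int_MV .
\]
Since $M=M'_\rho\cup M_\rho\cup M_{5\rho}$, this proves \eqref{eq.reg}.
\end{proof}

\section{Invertibility of the Laplacian}\label{sec.inv}

We now deduce Theorem~\ref{thm.main}. \emph{Except in Subsection~\ref{ssec.counter}, we continue to assume {\rm(B)} and {\rm(C)}.}

\subsection{The domain and the resolvent}

By completeness, there are compactly supported Lipschitz functions increasing to $1$ whose gradients tend to zero uniformly. Cutting off with them shows two things. First, $C_c^\infty(M\setminus\pD)$ is dense in $H_D^1:=\{u\in W^{1,2}(M)\mid u=0\text{ on }\pD\}$. Second,
\begin{equation}\label{eq.green}
\int_M(\Delta u)\,v=\int_M\langle du,dv\rangle
\end{equation}
for real $u\in W_B^{2,p}(M)$ and $v\in W^{1,p'}(M)$ with $v=0$ on $\pD$.

Let $\Delta_2$ be the self-adjoint operator of the form $\int|du|^2$ on $H^1_D$. The bottom of its spectrum is $\lambda_0$. The form is a Dirichlet form, so $e^{-t\Delta_2}$ induces consistent, positivity preserving contraction semigroups on $L^p(M)$, $1\le p\le\infty$. They are strongly continuous for $p<\infty$, and those on $L^p$ and $L^{p'}$ are adjoint to each other \cite[\S\S1.3--1.4]{Davies}. Let $-\Delta_p$ be the generator. Then $T:=(1+\Delta_p)^{-1}$ is a positivity preserving contraction on every $L^p(M)$.

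\begin{lemma}\label{lem.domain}
Let $1<p<\infty$ and $k\in\NN_0$. Then $\Delta_p$ is the operator $\Delta$ with domain $W_B^{2,p}(M)$. Moreover, if $u\in W_B^{2,p}(M)$, $\lambda\in\mathbb C$ and $(\Delta-\lambda)u\in W^{k,p}(M)$, then $u\in W_B^{k+2,p}(M)$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(M)$. By local elliptic regularity, $Tf$ is smooth and satisfies \eqref{eq.bc} and $(1+\Delta)Tf=f$. So \eqref{eq.reg} gives $\|Tf\|_{W^{2,p}}\le C\|f\|_{L^p}$. By density, $T$ maps $L^p(M)$ to $W_B^{2,p}(M)$ and is a right inverse of $1+\Delta$. If $u\in W_B^{2,p}(M)$ and $(1+\Delta)u=0$, then \eqref{eq.green} gives $\int uf=\int u\,(1+\Delta)Tf=0$ for all $f\in C_c^\infty(M)$, since $Tf\in W_B^{2,p'}(M)$. So $u=0$, which proves the first statement. In the second, $u\in W_{\loc}^{k+2,p}(M)$ by local regularity, and we apply \eqref{eq.reg} inductively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
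Self-adjointness is the case $p=2$ of Lemma~\ref{lem.domain}. Let $p\ge2$ and let $u\in W_B^{2,p}(M)$ be real. Then $|u|^{p/2}\in H_D^1$, and \eqref{eq.green} gives the familiar inequality
\[
\int_M(\Delta u)\,|u|^{p-2}u=\frac4{pp'}\int_M\big|d|u|^{p/2}\big|^2\ge\frac{4\lambda_0}{pp'}\|u\|_{L^p}^p .
\]
Hence $\|e^{-t\Delta_p}\|\le e^{-4\lambda_0t/(pp')}$. By duality the same holds for $p<2$. So $\Delta_p-\lambda$ is invertible for $\Re\lambda<4\lambda_0/(pp')$, and Lemma~\ref{lem.domain} gives the isomorphism for all $k$.
\end{proof}

\begin{remark}
By subtraction, (a) solves the inhomogeneous boundary value problem for exactly those boundary data that come from a function in $W^{k+2,p}(M)$. Without (N), these data need not fill the usual trace spaces. For instance, a function on $\RR^n\times[0,\epsilon]$ with boundary values $0$ and $\varphi$ has energy at least $\|\varphi\|_{L^2}^2/\epsilon$.
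\end{remark}

\subsection{The Cheeger constant}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
If $\lambda_0>0$, then $\Delta$ is invertible by (a). Conversely, suppose that $\Delta\colon W_B^{k+2,p}(M)\to W^{k,p}(M)$ is invertible. By Lemma~\ref{lem.domain}, the operator $\Delta_p$ is injective and $T^{k+1}$ maps $L^p(M)$ to $W^{k,p}(M)$. The identity
\[
f=\Delta_p(T+\dots+T^{k+1})f+T^{k+1}f
\]
shows that $\Delta_p$ is also surjective. So $(\Delta_p+\mu)^{-1}$ stays bounded as $\mu\downarrow0$. By duality and the Riesz--Thorin theorem, so does $(\Delta_2+\mu)^{-1}$. Thus $\lambda_0>0$.

Inserting $f^2$ in the definition of $\Ch$ gives Cheeger's inequality $\lambda_0\ge\Ch^2/4$. For the converse, let $f\ge0$ be Lipschitz with compact support in $M\setminus\pD$. Both $Tf$ and $\Delta Tf=f-Tf$ are bounded by $\|f\|_{L^\infty}$, and $Tf\in W_B^{2,2m}(M)$. So \eqref{eq.sup} gives $\|dTf\|_{L^\infty}\le C\|f\|_{L^\infty}$. By the spectral theorem,
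\[
\frac{\lambda_0}{1+\lambda_0}\|f\|_{L^2}^2\le\int_Mf\,\Delta Tf=\int_M\langle df,dTf\rangle\le C\|f\|_{L^\infty}\|df\|_{L^1}.
\]
Apply this to $\min((f-i\tau)_+,\tau)$ for $\tau>0$ and $i\in\NN_0$, divide by $\tau$, and sum over $i$. We get
\[
\frac{\lambda_0}{1+\lambda_0}\sum_{i\ge1}\tau\vol\{f\ge i\tau\}\le C\|df\|_{L^1}.
\]
The sum tends to $\|f\|_{L^1}$ as $\tau\to0$. Since $f$ may be replaced by $|f|$ in the definition of $\Ch$, we conclude that $\lambda_0/(1+\lambda_0)\le C\,\Ch$.
\end{proof}

\subsection{Finite width}

The proof of the Poincar\'e inequality in \cite{AGN} deforms the metric to a product in a uniform collar. We have no such collar, and use the Harnack inequality instead.

Fix $\sigma>0$. Choose $\rho$ as in the proof of Theorem~\ref{thm.reg} for $k=0$ and $p=2m$, and so small that the images of all charts of the three scales have diameter less than $\sigma$. Let $\dist(x,\pD)\ge\sigma$. By Lemma~\ref{lem.cover}, we can write $x=\kappa(q)$ with $q\in Q_1$, and this chart has no Dirichlet face. We flatten it by \eqref{eq.Psi} if it is thin, keeping the notation $q$ and $Q_r$, and we reflect evenly across its faces.

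A smooth function $v$ with $\pa_\nu v=0$ on $\pN$ then gives a locally Lipschitz function $\tilde v$ on the $1$-neighborhood of $Q_2$ in $\RR^m$. It takes only values that $v$ takes on $\kappa(Q_3)$, and
\begin{equation}\label{eq.reflected}
-\dv(A\nabla\tilde v)=b\,\widetilde{\Delta v}
\end{equation}
weakly. Here $A$ is symmetric, $|A-I|\le\frac12$, and $C^{-1}\le b\le C$, with $C$ independent of $x$.

For such $A$ and a unit ball $D$, we use Moser's two inequalities \cite[Theorems~8.20 and 8.18]{GT}. If $z\ge0$ solves $-\dv(A\nabla z)+cz=0$ in $D$ with $0\le c\le C$, then $\sup_{D/4}z\le C'\inf_{D/4}z$. If $z\ge0$ satisfies $-\dv(A\nabla z)\ge0$ in $D$, then $\int_{D/2}z\le C'\inf_{D/4}z$.

\begin{lemma}\label{lem.harnack}
Assume that $(M,\pD)$ has finite width, and let $\mu\in\{0,1\}$. Let $v\ge0$ be a smooth solution of $\Delta v+\mu v=0$ with bounded gradient, $v=1$ on $\pD$ and $\pa_\nu v=0$ on $\pN$. Then $\inf_Mv>0$.
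\end{lemma}

\begin{proof}
Choose $\sigma>0$ so that $v\ge\frac12$ wherever $\dist(\cdot,\pD)\le\sigma$. Let $\dist(x,\pD)\ge\sigma$. The set $Q_2$ above is convex and has diameter at most $7$. So \eqref{eq.reflected} and a bounded number of applications of the first of Moser's inequalities give $\sup_{Q_2}\tilde v\le Cv(x)$. Then \eqref{eq.localsup} gives $|dv(x)|\le Cv(x)$. Integrating this along almost shortest curves from $\pD$, we obtain $v\ge\frac12\exp(-C\dist(\cdot,\pD))$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
Assume (i). Let $\chi_j\in C_c^\infty(M;[0,1])$ be an increasing sequence that is eventually equal to $1$ on each compact set. Then $T\chi_j$ increases to $T1\le1$, and by local elliptic estimates it converges in $C^\infty_{\loc}(M)$. So $T1$ is a smooth solution of $(1+\Delta)u=1$ satisfying \eqref{eq.bc}. Its gradient is bounded by \eqref{eq.sup}. Lemma~\ref{lem.harnack}, applied to $v=1-T1$, gives $\theta:=\sup T1<1$. Thus $T$ has norm $\theta$ on $L^\infty(M)$. By duality and interpolation, it has norm at most $\theta$ on $L^2(M)$. Therefore
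\[
\lambda_0\ge\theta^{-1}-1>0,
\]
and the conditions in (b) hold.

Next we prove (ii). For $f\in C_b^\infty(M)$, the functions $\Delta_2^{-1}(\chi_jf)=\sum_{i\ge1}T^i(\chi_jf)$ are smooth, satisfy \eqref{eq.bc}, and are bounded by $\|f\|_{L^\infty}/(1-\theta)$. A subsequence converges in $C^\infty_{\loc}(M)$ to a bounded solution of $\Delta u=f$, which lies in $C^\infty_{b,B}(M)$ by \eqref{eq.sup}. If $\Delta$ were not injective on $C^\infty_{b,B}(M)$, its kernel would contain a real function $u$ with $\sup u=1$. Then $v=1-u$ would contradict Lemma~\ref{lem.harnack}.

Clearly (ii) implies (iii). Finally, let $u$ be as in (iii); we may take it real. We use the construction above with $\sigma=1$ at a point $x$ with $\dist(x,\pD)\ge1$. Let $D$ be the unit ball about $q$, and put $z:=\tilde u-\inf_D\tilde u\ge0$. Then $-\dv(A\nabla z)=b$ in $D$. Let $\phi\in C_c^\infty(D)$ be a standard cut-off function equal to $1$ on $D/2$. Testing with $\phi^2/(z+\tau)$, $\tau>0$, and completing the square gives
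\[
\int_D\frac{b\,\phi^2}{z+\tau}\le\int_DA\nabla\phi\cdot\nabla\phi\le C .
\]
By the Cauchy--Schwarz inequality and $\tau\to0$, the integral $\int_{D/2}z$ has a positive lower bound. The second of Moser's inequalities then gives $z(q)>c_0$, with $c_0>0$ independent of $x$. So there is $x'\in M$ with $\dist(x,x')<1$ and $u(x')\le u(x)-c_0$.

This step can be repeated as long as the distance to $\pD$ is at least $1$, but not more than $2\|u\|_{L^\infty}/c_0$ times. Hence $\dist(x,\pD)\le1+2\|u\|_{L^\infty}/c_0$, which is (i).
\end{proof}

Hyperbolic space, with empty boundary, satisfies the conditions in (b) but not those in (c).

\subsection{Two Neumann sheets}\label{ssec.counter}

We conclude by showing that (C) cannot be omitted from either theorem.

\begin{example}\label{ex.counter}
Let $\epsilon_j\to0$ be small positive numbers. For each $j\in\NN$, remove from the strip $\RR\times[-5,5]$ three open unit discs, centered at the vertices of an equilateral triangle with center $(10j,0)$ and side $2+2\epsilon_j$. Let $M$ be what remains, let $\pD$ consist of the two lines, and let $\pN$ consist of the circles. Then (B) holds. The width is finite, since one can reach $\pD$ by moving vertically and going around at most three discs.

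Consider one gap, placed so that its discs are centered at $\pm i(1+\epsilon)\in\mathbb C$, and put $a:=\sqrt{2\epsilon+\epsilon^2}$. In the bipolar coordinates $\tau+i\vartheta=\log\frac{z+ia}{z-ia}$, $0<\vartheta<2\pi$, the two circles are $\tau=\pm\tau_0$ with $\sinh\tau_0=a$, and the metric is
\[
a^2(\cosh\tau-\cos\vartheta)^{-2}(d\tau^2+d\vartheta^2).
\]
For small $a$, the neck $\{|\tau|\le\tau_0,\ 20a\le\vartheta\le2\pi-20a\}$ lies in $M\cap\{|z|<\frac15\}$.

Let $f_j$ be the Lipschitz function that equals $1$ on the region enclosed by the three necks of the $j$th triple, is affine in $\vartheta$ on each neck, and vanishes elsewhere. Then $\|f_j\|_{L^2}\ge c>0$, while $\|df_j\|_{L^2}^2=6\tau_0/(2\pi-40a)\to0$. So $\lambda_0=0$, in spite of the finite width.

Next, let $\chi\colon\RR\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,21]$ and $\chi=1$ on $[22,\infty)$. On one neck put
\[
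u:=\varphi(\vartheta):=(\vartheta-\pi)\,\chi(\vartheta/a)\,\chi((2\pi-\vartheta)/a),
\]
and extend $u$ by zero. It satisfies \eqref{eq.bc} and $|u|\le\pi$. Where $\varphi''\neq0$, we have $|\varphi''|\le Ca^{-2}$ and $\cosh\tau-\cos\vartheta\le Ca^2$, so $|\Delta u|\le C$. On the other hand, the part $\pi/3\le\vartheta\le\pi/2$ of the neck has area at least $ca^3$. There $|du|=(\cosh\tau-\cos\vartheta)/a$, and so $|\nabla^2u|\ge\big|d|du|\big|\ge ca^{-2}$. Thus $\|\nabla^2u\|_{L^2}^2\ge c/a\to\infty$ as $j\to\infty$, and \eqref{eq.reg} fails for $k=0$ and $p=2$. By the open mapping theorem, $\Delta$ with domain $W_B^{2,2}(M)$ is not closed, and hence not self-adjoint.

If two circles of each triple are moved to $\pD$, then (C) becomes void. Theorem~\ref{thm.main} then shows that $\Delta$ is invertible on the same manifold, for all $k\in\NN_0$ and $1<p<\infty$.
\end{example}

\end{document}
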